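\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\Hil}{\mathcal{H}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Germ}{\mathcal{E}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Cinf}{\mathcal{C}^{\infty}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\area}{area}

\begin{document}

\title{Singular Bohr-Sommerfeld conditions for 1D Toeplitz operators: degenerate minima}
\author{Claude}
\date{Autonomous unpublished manuscript}
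\maketitle

\begin{abstract}
We describe the bottom of the spectrum of a self-adjoint Toeplitz operator on a compact surface, assuming only that the principal symbol has a single global minimum, of finite Milnor number. A quantization condition determines all the eigenvalues in a window of fixed size up to $O(k^{-\infty})$. It comes from a normal form, which we obtain by solving a cohomological equation with parameters in the $\Cinf$ category. For a class of minima which contains the generic degenerate one, we deduce a complete expansion that is uniform in the quantum number. An example on the torus illustrates the results.
\end{abstract}

\section{Introduction}

Consider a compact connected K\"ahler manifold $(M,\omega)$ of complex dimension one, a prequantum line bundle $L\to M$ and an auxiliary Hermitian holomorphic line bundle $K$. This article deals with the low eigenvalues of a self-adjoint Berezin-Toeplitz operator $A_k$ on $\Hil_k=H^0(M,L^k\otimes K)$ as $k\to+\infty$. All the data are only assumed to be smooth.

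Near a regular value of the principal symbol, the eigenvalues are given to all orders by the Bohr-Sommerfeld conditions of Charles \cite{Ch2}. Le Floch extended these conditions to a window of fixed size around a non-degenerate minimum \cite{LF1}, and then to saddle points \cite{LF2}. For analytic data, the remainders have since been made exponentially small, both at regular values \cite{Du,DL} and at non-degenerate extrema \cite{HZ,Re}. Deleporte and V\~u Ng\d{o}c \cite{DV} treated a transversally non-degenerate minimum along a closed curve. At a degenerate isolated minimum, the complete expansions that we know of concern a fixed number of eigenvalues of a Schr\"odinger operator \cite{MR}.

We remove the non-degeneracy assumption from the main theorem of \cite{LF1}, while keeping both the fixed window and the $O(k^{-\infty})$ remainder.

\subsection{Main theorem}

Write $a_0+\hbar a_1+\ldots$ for the normalized symbol of $A_k$, and $\lambda_k^{(0)}\leq\lambda_k^{(1)}\leq\ldots$ for its eigenvalues. Throughout the article, we assume that $a_0\geq0$, that $a_0$ vanishes at a single point $m_0$, and that this critical point has \textit{finite multiplicity}, which means that its Milnor number
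\[ \mu=\dim\ \Cinf_{m_0}/(\partial_xa_0,\partial_\xi a_0) \]
is finite. Here $\Cinf_{m_0}$ is the ring of germs at $m_0$ and $(x,\xi)$ are local coordinates. Non-degenerate minima are those with $\mu=1$. The germs which are left out, such as $(x^2+\xi^2)^2$, form a set of infinite codimension \cite{To}.

We attach to the minimum a polynomial $Q(x,\xi)$ and a $\mu$-dimensional space $\Pol$ of polynomials (definition \ref{dfn:model}). For small $t\in\Pol$, let $\Lambda_0(t,\hbar)\leq\Lambda_1(t,\hbar)\leq\ldots$ be the eigenvalues of the Weyl quantization of $Q-t$. If the Hessian of $a_0$ at $m_0$ is not zero, then $\mu=2m-1$ for some $m\geq1$, and this operator can be taken to be the anharmonic oscillator
\begin{equation}\label{eq:anharm}
-\hbar^2\frac{d^2}{dx^2}+x^{2m}-t(x),\qquad \deg t\leq 2m-2.
\end{equation}

\begin{thmintro}[Theorem \ref{thm:BS}]
There exist $E^0>0$ and a smooth map $f(E,\hbar)$ with values in $\Pol$ such that, for $k$ large enough and every $j\in\N$, the equation
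\begin{equation}\label{eq:BS}
\Lambda_j\left(f(E,k^{-1}),k^{-1}\right)=0
\end{equation}
has at most one solution $E=E_k^{(j)}$ in $[-2E^0,2E^0]$. This solution exists if $\lambda_k^{(j)}\leq E^0$, and whenever it exists,
\[ \left|\lambda_k^{(j)}-E_k^{(j)}\right|\leq C_Nk^{-N}\quad\text{for every }N\geq 1, \]
with $C_N$ independent of $j$ and $k$.
\end{thmintro}

If $\mu=1$, then $\Lambda_j(t,\hbar)=(2j+1)\hbar-t$. Equation \eqref{eq:BS} becomes $\frac12f(E,k^{-1})=k^{-1}(j+\frac12)$, and we get back the theorem of \cite{LF1}.

The idea of using a versal unfolding such as $Q-t$ as a semiclassical normal form is due to Colin de Verdi\`ere \cite{CdV}, who proved the necessary versality theorem for quasi-homogeneous singularities and studied the cusp in detail. Garay \cite{Ga} proved an isochore versality theorem for all isolated holomorphic singularities. In the smooth category, Martynchuk and V\~u Ng\d{o}c \cite{MV} classified the germs of corank one up to symplectomorphisms. What we need is a smooth statement, with parameters, for every germ of finite multiplicity. This is theorem \ref{thm:cohom}, the main new ingredient of the proof.

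\subsection{Link with the usual Bohr-Sommerfeld conditions}

For the model \eqref{eq:anharm}, equation \eqref{eq:BS} can be solved under a condition on $a_1$. This condition is empty for $m\leq2$, hence for the generic degenerate minimum. It also holds for every $m$ if $a_1$ is constant near $m_0$.

\begin{thmintro}[Theorem \ref{thm:expansion}]
Assume that the Hessian of $a_0$ at $m_0$ is not zero and that \eqref{eq:cond} holds. There exist $\varepsilon_0>0$ and $g\in\Cinf([0,\varepsilon_0]\times[0,2])$ such that
\[ \lambda_k^{(j)}=\frac{a_1(m_0)}{k}+\varepsilon^{2m}g\left(\varepsilon,\frac{1}{j+\frac12}\right)+O(k^{-\infty}),\qquad \varepsilon=\left(\frac{j+\frac12}{k}\right)^{\frac1{m+1}}, \]
uniformly for all $j\in\N$ such that $\varepsilon\leq\varepsilon_0$.
\end{thmintro}

For fixed $j$, this is an expansion in powers of $k^{-1/(m+1)}$. For $j$ of order $k$, it is the regular Bohr-Sommerfeld expansion. All the intermediate regimes are covered with the same precision.

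\subsection{Structure of the article}

Section 2 lists the known results that we use. The cohomological equation is solved in section 3, and section 4 derives the normal form from it. The two theorems above are proved in section 5 and illustrated in section 6. Two technical proofs are postponed to the appendix.

\section{Preliminaries and notations}

\subsection{Toeplitz and Weyl operators}

Our conventions for Toeplitz operators, normalized symbols and microsupports are those of \cite{LF1}. We set $\hbar=k^{-1}$ and write $\sim$ for microlocal equality. For operators, $O(\hbar^\infty)$ refers to the norm.

The plane has coordinates $z=(x,\xi)$, symplectic form $\omega_0=d\xi\wedge dx$ and Poisson bracket $\{F,H\}=\partial_\xi F\,\partial_xH-\partial_xF\,\partial_\xi H$. We denote by $\Op$ the $\hbar$-Weyl quantization and by $F\#H=FH+\frac{\hbar}{2i}\{F,H\}+\ldots$ the product of symbols. For an order function $w\geq1$, $S(w)$ is the class of symbols whose derivatives of all orders are $O(w)$. A symbol is \textit{classical} if it has an expansion $q_0+\hbar q_1+\ldots$ in $S(w)$.

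We use the following standard facts \cite{DS,Zw}. They hold for small $\hbar$, uniformly with respect to smooth parameters in a compact set. Let $q\in S(w)$ be real and classical.
\begin{itemize}
\item If $q_0\geq cw$ with $c>0$, then $\Op(q)\geq c/2$ (G\aa rding's inequality).
\item If $1+q_0\geq cw$, then $\Op(q)$ is essentially self-adjoint on the Schwartz space, with compact resolvent if $w\to\infty$ at infinity. For $\rho\in\Cinf_c(\R)$, the operator $\rho(\Op(q))$ has a classical symbol whose coefficients are supported in $q_0^{-1}(\operatorname{supp}\rho)$. The same holds for $\rho(A_k)$ \cite{Ch1}.
\item Let $(\kappa_E)$ be a smooth family of symplectomorphisms of $\R^2$, equal to the identity for $E=0$ and outside a fixed compact set. There are unitary operators $W_E$, with $W_0=\mathrm{Id}$, such that for $q\in S(1)$, the operator $W_E^*\Op(q)W_E$ has a classical symbol, smooth in $E$, with principal part $q_0\circ\kappa_E$ (Egorov's theorem).
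\end{itemize}
The two quantizations are related by Fourier integral operators.

\begin{prop}[{\cite[section 4]{LF1}}]\label{prop:FIO}
Let $\chi:(\R^2,0)\to(M,m_0)$ be a germ of symplectomorphism. There exist a neighbourhood $\Omega$ of $0$ and uniformly bounded operators $U_k:L^2(\R)\to\Hil_k$, microsupported on the graph of $\chi$, such that
\[ U_k^*U_k\sim\mathrm{Id}\ \text{ on }\Omega,\qquad U_kU_k^*\sim\mathrm{Id}\ \text{ on }\chi(\Omega),\qquad U_k^*A_kU_k\sim\Op(p)\ \text{ on }\Omega. \]
Here $p$ is a real classical symbol and, on $\Omega$, one has $p_0=a_0\circ\chi$ and $p_1=a_1\circ\chi+Yp_0$ for some vector field $Y$.
\end{prop}

In \cite{LF1} this is stated on the Bargmann space. The Bargmann transform turns Toeplitz operators on that space into Weyl operators, and the normalized symbol into the Weyl symbol modulo $O(\hbar^2)$.

\subsection{Critical points of finite multiplicity}

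Let $\Germ$ be the ring of real smooth germs at $0\in\R^2$ and let $\mm$ be its maximal ideal. For $F\in\Germ$, set
\[ J(F)=(\partial_xF,\partial_\xi F),\qquad T(F)=\left\{qF+\{F,b\};\ q,b\in\Germ\right\}. \]
The first is an ideal, while the second is in general only a vector space. For a function $v$ and a diffeomorphism $\phi$, we have
\begin{equation}\label{eq:invariance}
\{vF,b\}=v\{F,b\}+F\{v,b\},\qquad \{F\circ\phi,b\circ\phi\}=\det(d\phi)\,\{F,b\}\circ\phi.
\end{equation}
Thus $T(vF)=vT(F)$ if $v(0)\neq0$, and $T(F\circ\phi)=\det(d\phi)\,(T(F)\circ\phi)$ if $\phi(0)=0$.

Suppose that $F\in\mm^2$ and $\mu=\dim\Germ/J(F)<\infty$, so that $\mm^\mu\subset J(F)$. We need three classical theorems \cite{Mar,Mat,To}.
\begin{description}
\item[Determinacy.] If $N\geq2$ and $\tilde F-F\in\mm^{\mu+N}$, then $\tilde F\circ\phi=F$ for a germ of diffeomorphism $\phi$ such that $\phi-\mathrm{id}$ has components in $\mm^N$. In particular, $F$ is a polynomial in suitable coordinates.
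\item[Versality.] Let $\pi_1,\ldots,\pi_\mu$ be monomials spanning $\Germ/J(F)$. Any smooth family $H(z,y)$ with $H(\cdot,0)=F$ satisfies $H(\phi_y(z),y)=F(z)+\sum c_i(y)\pi_i(z)$ near $(0,0)$. Here the local diffeomorphisms $\phi_y$ and the numbers $c_i(y)$ are smooth in $y$, with $\phi_0=\mathrm{id}$ and $c_i(0)=0$.
\item[Division.] Any smooth function $s(\xi,y)$ on $\R\times\R^d$ can be written
\[ s(\xi,y)=q(\xi,y,c)\Big(\xi^n+\sum_{i<n}c_i\xi^i\Big)+\sum_{i<n}s_i(y,c)\xi^i \]
for all $(\xi,y,c)\in\R\times\R^d\times\R^n$, with $q$ and the $s_i$ smooth.
\end{description}
The following lemma is deduced in the appendix from the theorem of Brieskorn and Sebastiani.

\begin{lm}\label{lm:codim}
Assume in addition that $F\geq0$. Then, for some $c>0$ and some integer $N$, one has $F\geq c|z|^N$ near $0$ and $\mm^N\subset T(F)$. Moreover, $\dim\Germ/T(F)=\mu$.
\end{lm}

\section{The cohomological equation}

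In this section the critical point need not be a minimum. Poisson brackets act on the variable $z$ only.

\begin{thm}\label{thm:cohom}
Let $H(z,y)$ be a real smooth function near $0\in\R^2\times\R^d$ such that $F=H(\cdot,0)$ belongs to $\mm^2$ and has finite multiplicity. Let $\Pol$ be a finite-dimensional space of polynomials with $\Germ=T(F)+\Pol$. Then there is a neighbourhood $\mathcal V$ of $0$ with the following property. For every real $s\in\Cinf(\R^{2+d})$, there exist real $q,b\in\Cinf_c(\R^{2+d})$ and $c\in\Cinf(\R^d,\Pol)$ such that
\[ s=qH+\{H,b\}+c(y)\quad\text{on }\mathcal V. \]
\end{thm}

The independence of $\mathcal V$ from $s$ will allow us to apply the theorem infinitely many times.

\subsection{Reduction to a differential system}

Say that $H$ is \textit{finite} if there are a neighbourhood $\mathcal V$ of $0$ and smooth functions $e_1,\ldots,e_R$ such that every $s\in\Cinf(\R^{2+d})$ can be written $qH+\{H,b\}+\sum c_i(y)e_i$ on $\mathcal V$, with $q,b,c_i$ smooth.

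It suffices to prove that $H$ is finite. Indeed, let $\mathcal M$ be the quotient of the space of germs in $(z,y)$ by the germs $qH+\{H,b\}$. It is a module over the local ring of germs in $y$, and it is finitely generated if $H$ is finite. By Hadamard's lemma, $\mathcal M/(y_1,\ldots,y_d)\mathcal M=\Germ/T(F)$. Nakayama's lemma then shows that $\Pol$ generates $\mathcal M$. We express the finitely many $e_i$ accordingly, shrink $\mathcal V$ once and multiply by cut-off functions.

By \eqref{eq:invariance}, finiteness is preserved if we multiply $H$ by a non-vanishing function or compose it with a smooth family of diffeomorphisms in $z$, symplectic or not. By determinacy and versality, we may therefore assume that $F$ is a polynomial and that $H=F+\sum c_i(y)\pi_i$. After a rotation, $F(0,\xi)$ is not identically zero. We apply the Weierstrass preparation theorem to $F+\sum c_i\pi_i$, viewed as an analytic function of $(z,c)$. This reduces the problem to
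\[ H=\xi^n+\sum_{i<n}H_i(x,y)\xi^i, \]
where the $H_i$ are smooth, holomorphic in $x$ near $0\in\C$, and real for real $x$.

Let $\Delta(x,y)$ be the resultant of $H$ and $\partial_\xi H$. Since $F$ has finite multiplicity, its germ has no multiple factor, so $\Delta(\cdot,0)$ has a zero of finite order $\nu$ at $0$. Choose $r\in\,]0,1[$ such that the $H_i$ are defined near the disc $|x|\leq3r$ and $\Delta(\cdot,0)$ has no other zero in this disc. For $y$ in a small closed ball $\B$ centred at $0$, the function $\Delta(\cdot,y)$ has exactly $\nu$ zeros $x_i(y)$ in the disc, all of modulus less than $r$. The maximum principle, applied to $\prod(x-x_i(y))/\Delta$, gives
\begin{equation}\label{eq:disc}
|\Delta(x,y)|\geq c\prod_{i=1}^\nu|x-x_i(y)|,\qquad |x|\leq3r,\quad y\in\B.
\end{equation}

Identify polynomials in $\xi$ of degree less than $n$ with vectors of $\C^n$. If $b$ is such a polynomial, with coefficients depending on $(x,y)$, let $Db$ be the remainder of $\{H,b\}$ modulo $H$. Then
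\[ Db=\mathsf A(x,y)\,\partial_xb+\mathsf B(x,y)\,b, \]
where the matrices $\mathsf A,\mathsf B$ are smooth, and holomorphic in $x$. The matrix $\mathsf A$ represents multiplication by $\partial_\xi H$ modulo $H$, so $\det\mathsf A=\pm\Delta$. By the division theorem, any $s$ is congruent modulo $H$ to a smooth $\C^n$-valued function of $(x,y)$, on a neighbourhood of $0$ independent of $s$. It remains to study the range of $D$.

\subsection{From smooth to holomorphic data}

\begin{lm}\label{lm:holo}
Every smooth map $s:\R\times\R^d\to\C^n$ can be written $s=Db+g$ on $[-r,r]\times\B$, where $b$ is smooth, and $g$ is smooth on $\{x\in\C;|x|\leq3r/2\}\times\B$ and holomorphic in $x$.
\end{lm}

As in Mather's proof of the division theorem \cite{Mat}, we treat each Fourier mode on a line which is close to the real axis and avoids the zeros.

\begin{proof}
After modifying $s$ for $|x|>r$, we may assume that it is $2\pi$-periodic in $x$. Its Fourier coefficients and their $y$-derivatives decay rapidly, and $D$ commutes with multiplication by functions of $y$. So it is enough to treat $s=e^{i\ell x}v$, with $\ell\in\Z$ and $v$ a basis vector, provided that $b$ and $g$ are \textit{moderate}. By this we mean that each of their derivatives in $(x,y)$ is $O(\rho^{-N})$ for some $N$, where $\rho=r/(1+|\ell|)$.

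It is also enough to construct $b$ and $g$, with uniform bounds, on each set $\B'=\{y\in\B;|y-y_0|\leq c_1\rho^\nu\}$, where $y_0\in\B$ and $c_1>0$ is a small constant. Indeed, the results can be glued with a partition of unity in $y$ at the scale $\rho^\nu$, which is moderate.

Set $\sigma=\rho/(8\nu+8)$. Since $4\sigma\nu<\rho/2$, there exists $\eta\in[\rho/2,\rho]$ at distance at least $2\sigma$ from all the numbers $|\Im x_i(y_0)|$. Let $I_\pm$ be the segments $[-2r,2r]\pm i\eta$, oriented from left to right, and let $N_\pm$ be their $\sigma$-neighbourhoods in $\C$. By \eqref{eq:disc}, $|\Delta(x,y_0)|\geq c\sigma^\nu$ on $N_\pm$. As $\Delta$ is Lipschitz in $y$, we obtain, for $c_1$ small enough,
\begin{equation}\label{eq:lower}
|\Delta|\geq c'\rho^\nu\quad\text{on }N_\pm\times\B'.
\end{equation}

On each of these two convex sets, $H$ has $n$ distinct bounded roots $\xi_i(x,y)$, which are smooth, and holomorphic in $x$. By \eqref{eq:lower}, their mutual distances and the numbers $|\partial_\xi H(x,\xi_i,y)|$ are at least $c''\rho^\nu$. Implicit differentiation shows that the roots are moderate. For any polynomial $\beta$ in $\xi$ of degree less than $n$, with coefficients holomorphic in $x$, we have
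\[ (D\beta)(x,\xi_i)=\partial_\xi H(x,\xi_i)\,\frac{d}{dx}\big[\beta(x,\xi_i(x))\big], \]
where $y$ is omitted. Define $\beta_\pm$ on $N_\pm\times\B'$ by Lagrange interpolation from the values
\[ \beta_\pm(x,\xi_i(x))=\int_{\pm i\eta}^x\frac{s(\zeta,\xi_i(\zeta))}{\partial_\xi H(\zeta,\xi_i(\zeta))}\,d\zeta. \]
Then $D\beta_\pm=s$. Moreover $\beta_\pm$ is moderate, because $|e^{i\ell\zeta}|\leq e^{2r}$ on $N_\pm$.

For $|x|<2r$ and $x\notin I_+\cup I_-$, set
\[ C_\pm(x)=\frac1{2i\pi}\int_{I_\pm}\frac{\beta_\pm(\zeta)}{\zeta-x}\,d\zeta,\qquad b=C_--C_+,\qquad g=\mathbf 1_{\{|\Im x|<\eta\}}\,s-Db. \]
We can push the contour $I_\pm$ away from $x$ by a distance $\sigma/2$ inside $N_\pm$, keeping its endpoints fixed. This shows that the restrictions of $C_\pm$ to the two sides of $I_\pm$ extend holomorphically across it, and that they are moderate up to the segment for $|x|\leq3r/2$. By Cauchy's formula, the upper extension minus the lower one equals $\beta_\pm$.

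Consequently, when $x$ moves upwards, $Db$ jumps by $s$ across $I_-$ and by $-s$ across $I_+$. These are also the jumps of $\mathbf 1_{\{|\Im x|<\eta\}}\,s$. Hence $g$ extends holomorphically to $|x|<2r$, and it is moderate for $|x|\leq3r/2$. On $[-r,r]$, the function $b$ is moderate and $s=Db+g$.
\end{proof}

\subsection{End of the proof of theorem \ref{thm:cohom}}

The holomorphic term is handled by a Fredholm argument, as in Malgrange's index theorem \cite{Mal}. Let $X$ be the Banach space of $\C^n$-valued functions which are continuous on $|x|\leq r$ and holomorphic inside, and let $X^1=\{b\in X;\partial_xb\in X\}$. Then $D$ defines bounded operators $D_y:X^1\to X$, smooth in $y$.

The operator $\partial_x:X^1\to X$ is onto, with kernel $\C^n$. Multiplication by $\mathsf A(\cdot,0)$ is injective on $X$, and its range contains $x^\nu X$ by Cramer's rule. Multiplication by $\mathsf B(\cdot,0)$ is compact from $X^1$ to $X$ by Ascoli's theorem. Hence $D_0$ is Fredholm. Since polynomials are dense in $X$, its range has a complement spanned by monomials $e_1,\ldots,e_R$ in $(x,\xi)$.

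Set $\mathcal D_y(b,c)=D_yb+\sum c_ie_i$. The operator $\mathcal D_0$ is onto and has a finite-dimensional kernel, so it has a bounded right inverse $\mathcal S$. For $y$ in a fixed neighbourhood of $0$, $\mathcal S(\mathcal D_y\mathcal S)^{-1}$ is a right inverse of $\mathcal D_y$, smooth in $y$. Apply it to the function $g(\cdot,y)$ given by lemma \ref{lm:holo}. This yields $s=Db+\sum c_i(y)e_i$, with $b$ and $c_i$ smooth, on a neighbourhood of $0$ independent of $s$. Finally, $Db$ is congruent to $\{H,b\}$ modulo $H$. Taking real parts, we conclude that $H$ is finite. \qed

\section{Microlocal normal form}

\subsection{The local model}

\begin{dfn}\label{dfn:model}
A \textit{model} for $a_0$ consists of a real polynomial $Q$ on $\R^2$, with a critical point of finite multiplicity at $0$, and a space $\Pol$ of real polynomials, such that:
\begin{enumerate}
\item $Q=u\cdot(a_0\circ\chi)$ near $0$, for a smooth function $u>0$ and a germ of symplectomorphism $\chi:(\R^2,0)\to(M,m_0)$;
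\item $\Germ=T(Q)\oplus\Pol$;
\item $Q>0$ outside the origin, the ratio of $w=1+Q$ to $1+x^{2m}+\xi^{2n}$ lies between two positive constants for some $m,n\geq1$, and every element of $\Pol$ is $O(w)$.
\end{enumerate}
\end{dfn}

By \eqref{eq:invariance} and lemma \ref{lm:codim}, $\dim\Pol=\mu$. The function $w$ is an order function, and a polynomial which is $O(w)$ belongs to $S(w)$. For small $t\in\Pol$ we have $1+Q-t\geq w/2$. Thus, for small $\hbar$, $\Op(Q-t)$ has discrete spectrum $\Lambda_0(t,\hbar)\leq\Lambda_1(t,\hbar)\leq\ldots$ These eigenvalues are continuous in $t$, because $\pm\Op(t)\leq C\|t\|\Op(w)$ by G\aa rding's inequality.

\begin{prop}\label{prop:model}
A model always exists. If the Hessian of $a_0$ at $m_0$ is not zero, one can take $Q=\xi^2+x^{2m}$ and $\Pol=\operatorname{span}(1,x,\ldots,x^{2m-2})$, where $\mu=2m-1$. In this case $T(Q)=J(Q)=(\xi,x^{2m-1})$.
\end{prop}

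\begin{proof}
Let $F$ be the expression of $a_0$ in a Darboux chart centred at $m_0$, and choose $N\geq2$ with $\mm^N\subset T(F)$. We claim that if $Q-F\in\mm^{\mu+N}$, then $Q\circ\kappa=vF$ for some $v>0$ and some germ of symplectomorphism $\kappa$ fixing $0$.

By determinacy, $Q\circ\phi=F$ with $\phi-\mathrm{id}\in\mm^N$. Hence $\phi^*\omega_0=\omega_0+d\alpha$, where $\alpha$ has coefficients in $\mm^N$. Since $\mm^N\subset T(F)$, we can write $dF\wedge\alpha=qF\omega_0+dF\wedge db$. Replacing $\alpha$ by $\alpha-db$, we get $dF\wedge\alpha=qF\omega_0$.

For $\sigma\in[0,1]$, the form $\omega_\sigma=\omega_0+\sigma\,d\alpha$ is symplectic near $0$. Define $X_\sigma$ by $\iota_{X_\sigma}\omega_\sigma=-\alpha$. Then $(X_\sigma F)\,\omega_\sigma=-qF\omega_0$, so $X_\sigma F$ is a smooth multiple of $F$. As $0$ is an isolated zero of $F$, this forces $X_\sigma(0)=0$. The time one flow $\psi$ of $(X_\sigma)$ is therefore defined near $0$. It satisfies $\psi^*\omega_1=\omega_0$ by Moser's argument, and $F\circ\psi=vF$ with $v>0$. The claim follows with $\kappa=\phi\circ\psi$.

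Now fix $n$ with $2n\geq\mu+N$. Let $Q$ be the sum of $C(x^{2n}+\xi^{2n})$ and of the Taylor polynomial of $F$ of degree $2n-1$. By the claim, the first condition holds for every $C$, and $Q$ has finite multiplicity. In particular $Q$ is positive on a punctured disc when $C=1$. It is then positive on $\R^2\setminus\{0\}$ for large $C$. By \eqref{eq:invariance}, $\mm^N\subset T(Q)$, so we can choose $\Pol$ spanned by monomials of degree less than $N$. This gives a model.

Assume now that the Hessian is not zero. After a rotation, $\partial_\xi^2F(0)>0$. By the Malgrange preparation theorem, $F=v\,((\xi+\varphi(x))^2+V(x))$ with $v>0$ and $\varphi(0)=V(0)=0$. The function $V$ is non-negative, and it is not flat by lemma \ref{lm:codim}. So $V=x^{2m}V_1(x)^2$ with $V_1$ smooth and positive. The formulas
\[ X=x\Big((m+1)\int_0^1\sigma^mV_1(\sigma x)\,d\sigma\Big)^{\frac1{m+1}},\qquad \Xi=\frac{\xi+\varphi(x)}{X'(x)} \]
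define Darboux coordinates, and $X^mX'=x^mV_1$. Thus $F=vX'^2(\Xi^2+X^{2m})$. Finally, for $Q=\xi^2+x^{2m}$ we have $T(Q)\subset J(Q)$, and both spaces have codimension $2m-1$.
\end{proof}

From now on we fix a model, together with $\chi$ and $u$. Let $U_k$, $\Omega$ and $p$ be given by proposition \ref{prop:FIO}. Choose $\theta\in\Cinf_c(\Omega,[0,1])$ equal to $1$ near $0$, replace $p$ by $\theta p+1-\theta$, and shrink $\Omega$. The proposition still holds, and moreover $p_0>0$ outside the origin and $p=1$ outside a compact set. We set $P=\Op(p)$.

\subsection{A symplectic normal form}

\begin{prop}\label{prop:symp}
For $E$ near $0$, there exist $f_0(E)\in\Pol$, symplectomorphisms $\kappa_E$ of $\R^2$ and positive functions $v_E$ on $\R^2$, all smooth in $E$, such that
\[ v_E\,(p_0\circ\kappa_E-E)=Q-f_0(E) \]
for $(z,E)$ near $(0,0)$. Outside a fixed compact set, $\kappa_E=\mathrm{id}$ and $v_E=1$. Moreover, $\kappa_0=\mathrm{id}$, $v_0=u$ near $0$, $f_0(0)=0$, and $f_0'(0)-u\in T(Q)$.
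\end{prop}

\begin{proof}
We follow the classical way of deducing versality from its infinitesimal version \cite{Mar,Ga}. Apply theorem \ref{thm:cohom} to $H=Q-t-Eu$, with parameters $(t,E)\in\Pol\times\R$. Near the origin we get
\begin{equation}\label{eq:homotopy}
\partial_EH=-u=qH+\{H,b\}+c(t,E).
\end{equation}
Let $Z$ be the vector field $\partial_E+c(t,E)\cdot\partial_t+\{b,\cdot\}$. Since $c\cdot\partial_tH=-c$, equation \eqref{eq:homotopy} says that $ZH=qH$. Hence the flow of $Z$ multiplies $H$ by a smooth positive function.

For small $E$, let $\sigma\mapsto t(\sigma)$ be the solution of $t'=c(t,\sigma)$ with $t(E)=0$, and set $f_0(E)=t(0)$. The flow of $Z$ at time $E$ sends $(z,f_0(E),0)$ to $(\kappa_E(z),0,E)$, where $\kappa_E$ is the flow at time $E$ of the compactly supported Hamiltonian $b(\cdot,t(\sigma),\sigma)$. Therefore $(Q-Eu)\circ\kappa_E$ is a positive multiple of $Q-f_0(E)$ near the origin, and the factor equals $1$ for $E=0$. Since $Q-Eu=u(p_0-E)$, this defines $v_E$ near $0$, and we extend it with a cut-off. Finally $f_0'(0)=-c(0,0)$, which is congruent to $u$ modulo $T(Q)$ by \eqref{eq:homotopy}.
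\end{proof}

\subsection{Semiclassical normal form}

\begin{thm}\label{thm:normal}
There exist an open disc $\Omega_1\subset\Omega$ centred at $0$, a number $E^1>0$, a smooth map $f:[-E^1,E^1]\times[0,1]\to\Pol$ with $f(\cdot,0)=f_0$, and operators $V_E$ on $L^2(\R)$ such that, uniformly for $|E|\leq E^1$ and small $\hbar$:
\begin{itemize}
\item $V_E$ is invertible, and $V_E$ and $V_E^{-1}$ are bounded;
\item $V_E^*(P-E)V_E=\Op(r)+O(\hbar^\infty)$, where $r\in S(1)$ is real and classical, with $r_0=v_E\,(p_0\circ\kappa_E-E)$;
\item $r=Q-f(E,\hbar)+O(\hbar^\infty)$ on $\Omega_1$.
\end{itemize}
\end{thm}

\begin{proof}
Set $H=Q-f_0(E)$. Choose $\Omega_1$ and $E^1$ so that $\Omega_1\times[-E^1,E^1]$ lies in the set where proposition \ref{prop:symp} holds, and also in the neighbourhood $\mathcal V$ given by theorem \ref{thm:cohom} for $H$. Let $W_E$ quantize $\kappa_E$. By Egorov's theorem, the operator
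\[ \Op(\sqrt{v_E})\,W_E^*(P-E)W_E\Op(\sqrt{v_E}) \]
has a real classical symbol $r^{(0)}$, smooth in $E$. Its principal part is $r_0$, which equals $H$ on $\Omega_1$.

Let $\ell\geq1$. Suppose that we have a real classical symbol $r^{(\ell-1)}$, with principal part $r_0$, such that
\[ r^{(\ell-1)}=Q-\sum_{i<\ell}\hbar^if_i(E)+O(\hbar^\ell)\quad\text{on }\Omega_1. \]
Let $s$ be the coefficient of $\hbar^\ell$ in $r^{(\ell-1)}$. By theorem \ref{thm:cohom},
\begin{equation}\label{eq:step}
s=qH+\{H,b\}-f_\ell(E)\quad\text{on }\Omega_1\times[-E^1,E^1],
\end{equation}
with $f_\ell(E)\in\Pol$. Define
\[ \beta_\ell=\exp\left(-\tfrac12\hbar^\ell q-i\hbar^{\ell-1}b\right),\qquad r^{(\ell)}=\bar\beta_\ell\,\#\,r^{(\ell-1)}\,\#\,\beta_\ell. \]
The derivatives of $\beta_\ell$ are $O(\hbar^{\ell-1})$, and $\{\bar\beta_\ell,\beta_\ell\}=O(\hbar^{2\ell-1})$. Expanding the product, we find
\[ r^{(\ell)}=r^{(\ell-1)}-\hbar^\ell\left(qr_0+\{r_0,b\}\right)+O(\hbar^{\ell+1}). \]
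By \eqref{eq:step}, this completes the induction step, on the same set $\Omega_1\times[-E^1,E^1]$.

Since $\beta_\ell=1+O(\hbar^{\ell-1})$, the product $\sqrt{v_E}\,\#\beta_1\#\beta_2\#\cdots$ is a well-defined formal series. By Borel's lemma it is the expansion of a symbol $\beta\in S(1)$, and $\sum\hbar^\ell f_\ell$ is the Taylor series in $\hbar$ of a smooth map $f$. The principal part of $\beta$ has modulus $\sqrt{v_E}$, so $\Op(\beta)$ has a uniformly bounded inverse for small $\hbar$. We take $V_E=W_E\Op(\beta)$.
\end{proof}

\section{Bohr-Sommerfeld conditions}

\subsection{Statement of the result}

\begin{thm}\label{thm:BS}
Let $(Q,\Pol)$ be a model for $a_0$, and let $f$ be given by theorem \ref{thm:normal}. There exist $E^0>0$, an integer $k_0$ and constants $(C_N)_{N\geq1}$ such that, for all $k\geq k_0$ and $j\in\N$:
\begin{enumerate}
\item equation \eqref{eq:BS} has at most one solution $E_k^{(j)}$ in $[-2E^0,2E^0]$;
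\item this solution exists if $\lambda_k^{(j)}\leq E^0$;
\item if it exists, then $j<\dim\Hil_k$ and $|\lambda_k^{(j)}-E_k^{(j)}|\leq C_Nk^{-N}$ for every $N\geq1$.
\end{enumerate}
\end{thm}

The operator $V_E$ is not unitary, so the normal form does not preserve the spectrum. It does preserve the sign and the order of magnitude of each min-max value, and this will be enough.

For a self-adjoint operator $S$ bounded from below, let $\sigma_j(S)$ be the infimum, over the subspaces of dimension $j+1$ of its domain, of the maximum of $\langle S\varphi,\varphi\rangle/\|\varphi\|^2$. Thus $\sigma_j(A_k)=\lambda_k^{(j)}$, with the value $+\infty$ if $j\geq\dim\Hil_k$. Set $\sigma_j^\delta(S)=\min(\sigma_j(S),\delta)$. The next lemma is a comparison of the kind used in \cite{ChV,LF1}.

\begin{lm}\label{lm:loc}
There exists $\delta>0$ such that, after decreasing $E^1$,
\[ \sigma_j^\delta(A_k)=\sigma_j^\delta(P)+O(\hbar^\infty),\qquad \sigma_j^\delta(\Op(r))=\sigma_j^\delta\big(\Op(Q-f(E,\hbar))\big)+O(\hbar^\infty), \]
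uniformly for $j\in\N$ and $|E|\leq E^1$.
\end{lm}

\begin{proof}
Let $\Omega_2\subset\Omega_1$ be a closed disc centred at $0$. For $\delta$ and $E^1$ small, we have $a_0\geq3\delta$ outside $\chi(\Omega_2)$, and the functions $p_0$, $r_0$, $Q-f_0(E)$ are at least $3\delta$ outside $\Omega_2$. Furthermore, the four operators are bounded below by $-1$ for small $\hbar$. Let $\rho\in\Cinf_c(]-2,2\delta[)$ be equal to $1$ on $[-1,\delta]$.

Let $S$ be one of the four operators, let $S'$ be the one with which it is compared, and let $\mathcal F$ be the spectral subspace of $S$ for $[-1,\delta]$. A unit vector $\varphi\in\mathcal F$ satisfies $\varphi=\rho(S)\varphi$. So it is microsupported in $\Omega_2$, or in $\chi(\Omega_2)$ if $S=A_k$, with uniform estimates. We claim that there is an operator $Y$, mapping $\mathcal F$ into the domain of $S'$, such that uniformly in $\varphi$,
\begin{equation}\label{eq:compare}
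\|Y\varphi\|^2=1+O(\hbar^\infty),\qquad\langle S'Y\varphi,Y\varphi\rangle=\langle S\varphi,\varphi\rangle+O(\hbar^\infty).
\end{equation}
If $S=P$ we take $Y=U_k$, and if $S=A_k$ we take $Y=U_k^*$. In both cases \eqref{eq:compare} follows from proposition \ref{prop:FIO}.

In the two other cases, we take $Y=\Op(\theta)$, with $\theta\in\Cinf_c(\Omega_1)$ equal to $1$ near $\Omega_2$. Then $Y\varphi=\varphi+O(\hbar^\infty)$, the operator $SY$ is uniformly bounded, and $(S'-S)Y=O(\hbar^\infty)$. Since $\|S\varphi\|$ is bounded, we get, modulo $O(\hbar^\infty)$,
\[ \langle S'Y\varphi,Y\varphi\rangle=\langle SY\varphi,\varphi\rangle=\langle Y\varphi,S\varphi\rangle=\langle\varphi,S\varphi\rangle. \]

If $\sigma_j(S)<\delta$, the infimum defining it can be taken over subspaces of $\mathcal F$. By \eqref{eq:compare}, $Y$ is injective on $\mathcal F$ and $\sigma_j(S')\leq\sigma_j(S)+O(\hbar^\infty)$. Hence $\sigma_j^\delta(S')\leq\sigma_j^\delta(S)+O(\hbar^\infty)$ for all $j$. The roles of $S$ and $S'$ can be exchanged, which proves the lemma.
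\end{proof}

\begin{lm}\label{lm:mono}
There exists $C>0$ such that, after decreasing $E^1$ and for $\hbar$ small enough, all the functions $E\mapsto e^{-CE}\Lambda_j(f(E,\hbar),\hbar)$ are strictly decreasing on $[-E^1,E^1]$.
\end{lm}

\begin{proof}
The elements of $T(Q)$ vanish at the origin. So the polynomial $f_0'(0)$ takes the value $u(0)>0$ there, by proposition \ref{prop:symp}. It is also $O(w)$, and $Q/w$ has a positive lower bound outside any neighbourhood of $0$. Hence $CQ+f_0'(0)\geq cw$ for some $C,c>0$. For small $E$, it follows that $C(Q-f_0(E))+f_0'(E)\geq cw/2$. By G\aa rding's inequality,
\[ \frac{d}{dE}\left(e^{-CE}\Op(Q-f)\right)=-e^{-CE}\Op\big(C(Q-f)+\partial_Ef\big)\leq-c' \]
on the Schwartz space, with $c'>0$. The min-max principle gives the result.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:BS}]
We may assume that $E^1<\delta/2$. Set $E^0=E^1/2$ and $\Phi_j(E)=\Lambda_j(f(E,\hbar),\hbar)$. The first assertion follows from lemma \ref{lm:mono}.

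The Rayleigh quotient of $V_E^*(P-E)V_E$ at $\varphi$ equals that of $P-E$ at $V_E\varphi$, multiplied by $\|V_E\varphi\|^2/\|\varphi\|^2$. This factor lies in a fixed interval $[C^{-1},C]$. Since $V_E$ is invertible, we obtain
\begin{equation}\label{eq:inertia}
\sigma_j(\Op(r))=\vartheta\,(\sigma_j(P)-E)+O(\hbar^\infty),\qquad \vartheta=\vartheta(j,E,\hbar)\in[C^{-1},C].
\end{equation}

Suppose that $\lambda_k^{(j)}\leq E^0$. Since $a_0\geq0$, we also have $\lambda_k^{(j)}\geq-O(\hbar)$. By lemma \ref{lm:loc}, $|\sigma_j(P)|\leq3E^0/2$ for large $k$. Then \eqref{eq:inertia} and lemma \ref{lm:loc} give $\Phi_j(2E^0)<0<\Phi_j(-2E^0)$ for $k\geq k_0$, with $k_0$ independent of $j$. As $\Phi_j$ is continuous, the second assertion follows.

Finally, suppose that $\Phi_j(E)=0$ with $|E|\leq2E^0$. By lemma \ref{lm:loc}, $\sigma_j(\Op(r))=O(\hbar^\infty)$. Hence $\sigma_j(P)=E+O(\hbar^\infty)$ by \eqref{eq:inertia}. Since $E<\delta/2$, the same lemma gives $\lambda_k^{(j)}=E+O(\hbar^\infty)$. All these remainders are uniform in $j$ and $E$.
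\end{proof}

\subsection{The principal and subprincipal terms}

Let $c_0(E)$ be the principal action, that is, the symplectic area of $\{a_0\leq E\}$.

\begin{prop}\label{prop:terms}
For $0\leq E\leq2E^0$, one has $\area\{Q-f_0(E)\leq0\}=c_0(E)$. Moreover,
\[ f_0'(0)\equiv u\mod T(Q),\qquad f_1(0)\equiv-u\cdot(a_1\circ\chi)\mod (Q)+J(Q). \]
\end{prop}

\begin{proof}
The sets $\{Q-f_0(E)\leq0\}$ and $\{r_0\leq0\}$ are contained in $\Omega_2$, so they coincide. The second is $\kappa_E^{-1}(\{p_0\leq E\})$, whose area is $c_0(E)$. The first congruence is part of proposition \ref{prop:symp}.

At $E=0$ we have $W_0=\mathrm{Id}$, so $r^{(0)}=\sqrt{v_0}\,\#\,p\,\#\sqrt{v_0}=up_0+\hbar up_1+O(\hbar^2)$ near the origin. By \eqref{eq:step}, $f_1(0)\equiv-up_1$ modulo $T(Q)$, and $T(Q)\subset(Q)+J(Q)$. Finally $p_1=a_1\circ\chi+Y(Q/u)$, and the last term belongs to $(Q)+J(Q)$.
\end{proof}

\subsection{Uniform asymptotic expansion of the eigenvalues}

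In this part, the Hessian of $a_0$ at $m_0$ is not zero, and we use the model $Q=\xi^2+x^{2m}$. We assume that, for some $\beta\in\R$,
\begin{equation}\label{eq:cond}
u(0)\big(a_1(\chi(x,0))-a_1(m_0)\big)=\beta x^{m-1}+O(x^m).
\end{equation}
This always holds if $m\leq2$, with $\beta=0$ if $m=1$. Set $\tau_j=(j+\frac12)^{-1}$, and let $\nu_0(\beta)<\nu_1(\beta)<\ldots$ be the eigenvalues of $-\frac{d^2}{dx^2}+x^{2m}+\beta x^{m-1}$.

\begin{thm}\label{thm:expansion}
There exist $\varepsilon_0>0$ and $g\in\Cinf([0,\varepsilon_0]\times[0,2])$ such that
\begin{equation}\label{eq:expansion}
\lambda_k^{(j)}=k^{-1}a_1(m_0)+\varepsilon^{2m}g(\varepsilon,\tau_j)+O(k^{-\infty}),\qquad\varepsilon=\left(k^{-1}\left(j+\tfrac12\right)\right)^{\frac1{m+1}},
\end{equation}
uniformly for all $j\in\N$ such that $\varepsilon\leq\varepsilon_0$. These eigenvalues are simple for $k$ large enough. Moreover,
\begin{equation}\label{eq:boundary}
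c_0\left(\varepsilon^{2m}g(\varepsilon,0)\right)=2\pi\varepsilon^{m+1},\qquad g(0,\tau_j)=\tau_j^{\frac{2m}{m+1}}\,\frac{\nu_j(\beta)}{u(0)}.
\end{equation}
\end{thm}

For this model, $\Lambda_j(t,\tau)$ is defined for all $t\in\Pol$ and $\tau>0$. It is a simple eigenvalue of a Schr\"odinger operator, so it is analytic in $t$. Let $\Pol_0$ be the space of elements of $\Pol$ without constant term. The following lemma is proved in the appendix.

\begin{lm}\label{lm:interp}
There exist an open ball $\mathcal B\subset\Pol_0$ centred at $0$ and a smooth function $\Psi$ on $(\mathcal B\times[0,2])\cup(\Pol_0\times\,]0,2])$ such that $\Psi(t,\tau_j)=\Lambda_j(t,\tau_j)$ for all $t\in\Pol_0$ and $j\in\N$. For $t\in\mathcal B$, one has $\area\{Q-t\leq\Psi(t,0)\}=2\pi$.
\end{lm}

\begin{proof}[Proof of theorem \ref{thm:expansion}]
Subtracting $k^{-1}a_1(m_0)$ from $A_k$, we may assume that $a_1(m_0)=0$. Here $T(Q)=(Q)+J(Q)=(\xi,x^{2m-1})$. So proposition \ref{prop:terms} and \eqref{eq:cond} give the following identities between polynomials in $x$:
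\begin{equation}\label{eq:jets}
f_0'(0)=u(0)+O(x),\qquad f_1(0)=-\beta x^{m-1}+O(x^m).
\end{equation}
If $\hbar=\varepsilon^{m+1}\tau$, the dilation $x\mapsto\varepsilon x$ shows that
\begin{equation}\label{eq:scaling}
\Lambda_j(t,\hbar)=\varepsilon^{2m}\Lambda_j\left(\varepsilon^{-2m}t(\varepsilon\,\cdot),\tau\right).
\end{equation}
For $\gamma$ in a bounded interval, $\tau\in[0,2]$ and small $\varepsilon>0$, define $\Theta(\gamma,\varepsilon,\tau)\in\Pol$ by
\[ \Theta(\gamma,\varepsilon,\tau)(x)=\varepsilon^{-2m}f(\varepsilon^{2m}\gamma,\varepsilon^{m+1}\tau)(\varepsilon x). \]
By Taylor's formula, $f(E,\hbar)-Ef_0'(0)-\hbar f_1(0)$ is a combination of $E^2$, $E\hbar$ and $\hbar^2$ with smooth coefficients. After the substitution, each of these monomials is divisible by $\varepsilon^{2m+2}$. Together with \eqref{eq:jets}, this shows that $\Theta$ is smooth up to $\varepsilon=0$, with
\[ \Theta(\gamma,0,\tau)=u(0)\gamma-\beta\tau x^{m-1}. \]

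Extend $\Psi$ by $\Psi(t+c,\tau)=\Psi(t,\tau)-c$ for constants $c$; the identity $\Psi(\cdot,\tau_j)=\Lambda_j(\cdot,\tau_j)$ then holds on $\Pol$. Consider the equation
\[ \Psi(\Theta(\gamma,\varepsilon,\tau),\tau)=0. \]
At $\varepsilon=0$, its left-hand side is $\Psi(-\beta\tau x^{m-1},\tau)-u(0)\gamma$, which has a unique and simple zero in $\gamma$. By the implicit function theorem and the compactness of $[0,2]$, the equation has a smooth solution $\gamma=g(\varepsilon,\tau)$ on $[0,\varepsilon_0]\times[0,2]$, for some $\varepsilon_0>0$. We may assume that $|\varepsilon^{2m}g|\leq E^0$.

With $\varepsilon$ as in \eqref{eq:expansion}, we have $\varepsilon^{m+1}\tau_j=k^{-1}$. By \eqref{eq:scaling}, $E=\varepsilon^{2m}g(\varepsilon,\tau_j)$ is therefore an exact solution of \eqref{eq:BS}, and theorem \ref{thm:BS} yields \eqref{eq:expansion}.

At $\tau=0$, the equation says that $\area\{Q-\Theta\leq0\}=2\pi$. The dilation $(x,\xi)\mapsto(\varepsilon x,\varepsilon^m\xi)$ and proposition \ref{prop:terms} turn this into the first formula of \eqref{eq:boundary}. At $\varepsilon=0$, we have $u(0)g(0,\tau_j)=\Lambda_j(-\beta\tau_jx^{m-1},\tau_j)$, and the second formula follows from \eqref{eq:scaling}.

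It remains to prove simplicity. Set $s=\varepsilon^{m+1}$ and $\tau=\hbar/s$. For fixed $\hbar$,
\[ \frac{d}{ds}\left(\varepsilon^{2m}g(\varepsilon,\tau)\right)=\varepsilon^{m-1}\left(\frac{2m}{m+1}\,g+\frac{\varepsilon}{m+1}\,\partial_\varepsilon g-\tau\,\partial_\tau g\right). \]
Since $g(0,0)=\Psi(0,0)/u(0)>0$, this is at least $c\varepsilon^{m-1}$ when $\varepsilon$ and $\tau$ are small. Decreasing $\varepsilon_0$, we deduce that $\lambda_k^{(j+1)}-\lambda_k^{(j)}\geq c'k^{-2m/(m+1)}$ for $j$ larger than a fixed $j_0$ and $k$ large. For $j\leq j_0$, the same bound follows from \eqref{eq:expansion} and \eqref{eq:boundary}, because the $\nu_j(\beta)$ are distinct.
\end{proof}

\section{An example on the torus}

We use the quantization of the torus described in \cite[section 7]{LF1}. The coordinates are $(q,p)\in\R^2/\Z^2$ and the symplectic form is $4\pi\,dp\wedge dq$. The space $\Hil_k$ has an orthonormal basis $(\psi_\ell)_{\ell\in\Z/2k\Z}$ in which
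\[ M_k\psi_\ell=e^{i\pi\ell/k}\psi_\ell,\qquad L_k\psi_\ell=\psi_{\ell+1} \]
define Toeplitz operators. Their principal symbols are $e^{2i\pi p}$ and $e^{2i\pi q}$, and their subprincipal symbols vanish. For $m,n\geq1$, let
\[ A_k=(2-L_k-L_k^{-1})^n+(2-M_k-M_k^{-1})^m. \]
Then $a_0=(2\sin\pi q)^{2n}+(2\sin\pi p)^{2m}$ and $a_1=0$. The only zero of $a_0$ is the origin, and $\mu=(2m-1)(2n-1)$. It is non-degenerate only for $m=n=1$, which is Harper's operator, whereas theorem \ref{thm:BS} applies to all $m$ and $n$.

For $n=1$, theorem \ref{thm:expansion} applies with $\beta=0$. Define Darboux coordinates by $2\pi p=\pi^{1/(m+1)}x$ and $2\pi q=-\pi^{m/(m+1)}\xi$. The leading part of $a_0$ is then $\pi^{2m/(m+1)}(\xi^2+x^{2m})$, so the construction of proposition \ref{prop:model} gives $u(0)=\pi^{-2m/(m+1)}$. Thus \eqref{eq:expansion} describes a positive proportion of the $2k$ eigenvalues to all orders. Keeping only its first term, we get
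\[ \lambda_k^{(j)}=\left(\frac\pi k\right)^{\frac{2m}{m+1}}\nu_j(0)+O\left(\Big(\frac{j+1}{k}\Big)^{\frac{2m+1}{m+1}}\right), \]
uniformly for $0\leq j\leq ck$, with $c>0$ small enough.

\appendix
\section{Appendix: proofs of lemmas \ref{lm:codim} and \ref{lm:interp}}

\begin{proof}[Proof of lemma \ref{lm:codim}]
By determinacy and \eqref{eq:invariance}, we may assume that $F$ is a polynomial. Its critical point at $0$ is isolated in $\C^2$. Since $F\geq0$, its real zeros near $0$ are critical, so $0$ is an isolated real zero. \L ojasiewicz's inequality gives $F\geq c|z|^N$. In particular, every flat germ is a smooth multiple of $F$.

Let $\mathcal O$ be either the ring of convergent series or the ring of formal series in $(x,\xi)$, over $\C$. The complex curve $F=0$ is reduced near $0$. Let $\gamma_i(\zeta)$ be Puiseux parametrizations of its branches. Recall that the map $b\in\mathcal O\mapsto(b\circ\gamma_i)_i$ has kernel $F\mathcal O$, and that its image contains all the tuples of series of order at least $N_0$, for some $N_0$ (existence of the conductor).

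The Hamiltonian vector field of $F$ is tangent to the curve, and does not vanish in a punctured neighbourhood of $0$. Hence
\[ \{F,b\}\circ\gamma_i=\varphi_i\cdot(b\circ\gamma_i)' \]
for some non-zero meromorphic germs $\varphi_i$. If $s\in\mathcal O$ vanishes to order $N$, with $N$ large enough, the primitives $\int_0^\zeta(s\circ\gamma_i)/\varphi_i$ have order at least $N_0$. They are therefore equal to $b\circ\gamma_i$ for some $b\in\mathcal O$, and $s-\{F,b\}\in F\mathcal O$.

Apply this to the Taylor series of a smooth germ $s\in\mm^N$, take real parts and use Borel's lemma. We find that $s$ belongs to $T(F)$ up to a flat germ, hence that $s\in T(F)$.

It follows that $(\Germ/T(F))\otimes\C$ and $\mathcal O/(F\mathcal O+\{F,\mathcal O\})$ can both be computed on jets of order less than $N$, so they are isomorphic. In the convergent case, $\mathcal O/\{F,\mathcal O\}$ is the Brieskorn lattice $\Omega^2/(dF\wedge d\mathcal O)$, which is a free $\C\{F\}$-module of rank $\mu$ \cite{Br,Se}. Its quotient by $F$ has dimension $\mu$.
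\end{proof}

\begin{proof}[Proof of lemma \ref{lm:interp}]
Let $e_0>0$ be such that $\area\{Q\leq e_0\}=2\pi$. For $(e,t)$ near $(e_0,0)$, the level $\{Q-t=e\}$ is a regular connected curve. We can thus use the regular Bohr-Sommerfeld conditions, with $t$ as a smooth parameter \cite{HR,VN}. They provide a smooth function $\mathcal A(e,t,\tau)$, with $\mathcal A(e,t,0)=\area\{Q-t\leq e\}$, which has the following property. When $\tau$ is small and $\tau(j+\frac12)$ is close to $1$, the eigenvalue $\Lambda_j(t,\tau)$ is the solution $e$ of
\[ \mathcal A(e,t,\tau)=2\pi\tau\left(j+\tfrac12\right), \]
up to $O(\tau^\infty)$, uniformly in $t$.

Let $\Psi_0(t,\tau)$ be the solution of $\mathcal A(e,t,\tau)=2\pi$ for $(t,\tau)$ near $(0,0)$, extended smoothly to $\Pol_0\times[0,2]$. Set $R_j(t)=\Lambda_j(t,\tau_j)-\Psi_0(t,\tau_j)$. On a small ball $\mathcal B$, we have $R_j=O(\tau_j^\infty)$ as $j\to\infty$, and $\Lambda_j(t,\tau_j)$ is at distance at least $c\tau_j$ from the other eigenvalues.

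Next we estimate the derivatives of $R_j$. By ellipticity in $S(w)$, the elements of $\Pol_0$ are bounded relatively to $\Op(Q-t)$, uniformly for $t\in\mathcal B$ and small $\tau$. By analytic perturbation theory, $\Lambda_j(\cdot,\tau_j)$ extends holomorphically to a complex ball of radius $c'\tau_j$ around each point of $\mathcal B$, and is uniformly bounded there. Cauchy's estimates give $\|R_j\|_{\mathcal C^n(\mathcal B)}=O(\tau_j^{-n})$. The interpolation inequality
\[ \|R_j\|_{\mathcal C^n(\mathcal B)}^2\leq C_n\|R_j\|_{\mathcal C^0(\mathcal B)}\|R_j\|_{\mathcal C^{2n}(\mathcal B)} \]
then shows that all the derivatives of $R_j$ are $O(\tau_j^\infty)$ on $\mathcal B$.

Choose $\theta\in\Cinf_c(]-\frac14,\frac14[)$ with $\theta(0)=1$, and set
\[ \Psi(t,\tau)=\Psi_0(t,\tau)+\sum_{j\in\N}\theta\left(\tau^{-1}-j-\tfrac12\right)R_j(t). \]
The sum is locally finite for $\tau>0$, and $\Psi(t,\tau_j)=\Lambda_j(t,\tau_j)$. On the support of the $j$-th term, $\tau$ is comparable to $\tau_j$, and each $\tau$-derivative costs a factor $O(\tau_j^{-2})$. Hence, for $t\in\mathcal B$, the sum extends smoothly by zero to $\tau=0$.
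\end{proof}

\begin{thebibliography}{99}

\bibitem{Br} E.~Brieskorn. Die Monodromie der isolierten Singularit\"aten von Hyperfl\"achen. \textit{Manuscripta Math.} 2 (1970).

\bibitem{Ch1} L.~Charles. Berezin-Toeplitz operators, a semi-classical approach. \textit{Comm. Math. Phys.} 239 (2003).

\bibitem{Ch2} L.~Charles. Quasimodes and Bohr-Sommerfeld conditions for the Toeplitz operators. \textit{Comm. Partial Differential Equations} 28 (2003).

\bibitem{ChV} L.~Charles and S.~V\~u Ng\d{o}c. Spectral asymptotics via the semiclassical Birkhoff normal form. \textit{Duke Math. J.} 143 (2008).

\bibitem{CdV} Y.~Colin de Verdi\`ere. Singular Lagrangian manifolds and semiclassical analysis. \textit{Duke Math. J.} 116 (2003).

\bibitem{DL} A.~Deleporte and Y.~Le Floch. Regular Bohr-Sommerfeld rules for non-self-adjoint Berezin-Toeplitz operators and complex Lagrangian states. arXiv:2504.00965.

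\bibitem{DV} A.~Deleporte and S.~V\~u Ng\d{o}c. Uniform spectral asymptotics for semiclassical wells on phase space loops. arXiv:2002.00234.

\bibitem{DS} M.~Dimassi and J.~Sj\"ostrand. \textit{Spectral asymptotics in the semi-classical limit}. Cambridge University Press, 1999.

\bibitem{Du} A.~Duraffour. Analytic microlocal Bohr-Sommerfeld expansions. arXiv:2501.06046.

\bibitem{Ga} M.~D.~Garay. An isochore versal deformation theorem. \textit{Topology} 43 (2004).

\bibitem{HR} B.~Helffer and D.~Robert. Puits de potentiel g\'en\'eralis\'es et asymptotique semi-classique. \textit{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} 41 (1984).

\bibitem{HZ} M.~Hitrik and M.~Zworski. Overdamped QNM for Schwarzschild black holes. Preprint, 2024.

\bibitem{LF1} Y.~Le Floch. Singular Bohr-Sommerfeld conditions for 1D Toeplitz operators: elliptic case. \textit{Comm. Partial Differential Equations} 39 (2014). arXiv:1209.6340.

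\bibitem{LF2} Y.~Le Floch. Singular Bohr-Sommerfeld conditions for 1D Toeplitz operators: hyperbolic case. \textit{Anal. PDE} 7 (2014).

\bibitem{Mal} B.~Malgrange. Sur les points singuliers des \'equations diff\'erentielles. \textit{Enseign. Math.} 20 (1974).

\bibitem{Mar} J.~Martinet. \textit{Singularities of smooth functions and maps}. Cambridge University Press, 1982.

\bibitem{MR} A.~Martinez and M.~Rouleux. Effet tunnel entre puits d\'eg\'en\'er\'es. \textit{Comm. Partial Differential Equations} 13 (1988).

\bibitem{MV} N.~Martynchuk and S.~V\~u Ng\d{o}c. On the symplectic geometry of $A_k$ singularities. arXiv:2305.01814.

\bibitem{Mat} J.~N.~Mather. Stability of $C^\infty$ mappings I: the division theorem. \textit{Ann. of Math.} 87 (1968).

\bibitem{Re} N.~R\'eguer. Eigenvalues of non self-adjoint Toeplitz operators near an elliptic critical value with analytic regularity. arXiv:2603.15090.

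\bibitem{Se} M.~Sebastiani. Preuve d'une conjecture de Brieskorn. \textit{Manuscripta Math.} 2 (1970).

\bibitem{To} J.-C.~Tougeron. \textit{Id\'eaux de fonctions diff\'erentiables}. Springer, 1972.

\bibitem{VN} S.~V\~u Ng\d{o}c. WKB for semiclassical operators: how to fly over caustics (and more). arXiv:2603.25601.

\bibitem{Zw} M.~Zworski. \textit{Semiclassical analysis}. American Mathematical Society, 2012.

\end{thebibliography}

\end{document}
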